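\documentclass{amsart}
\usepackage{amssymb}

\title[$p$-adic multiple polylogarithms]
{$p$-adic multiple polylogarithms --- a short proof of their tannakian interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Cp}{\mathbf C_p}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\AB}{\langle\langle A,B\rangle\rangle}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tb}[1]{\overrightarrow{#1}}
\newcommand{\PhiKZ}{\Phi^p_{\mathrm{KZ}}}
\newcommand{\PhiDe}{\Phi^p_{\mathrm{De}}}

\begin{document}

\begin{abstract}
Furusho identified the generating series of $p$-adic multiple polylogarithms
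and of $p$-adic multiple zeta values with Frobenius invariant paths on the
projective line minus three points. We deduce this directly from two defining
properties of Coleman's ring of functions. The tannakian theory of Coleman
integration is not used, and the existence of the invariant path comes out of
the proof. The formulae for Deligne's associator and for the overconvergent
polylogarithms follow in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a prime $p$, possibly $2$. In \cite{F1} Furusho used Coleman's integration
\cite{Col} to continue the series
$$
Li_{k_1,\dots,k_m}(z)=\sum_{0<n_1<\dots<n_m}\frac{z^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}
$$
from the open unit disc to $\Cp\setminus\{1\}$, and he defined $p$-adic multiple
zeta values as limits at $z=1$. Up to sign, these functions and numbers are
coefficients of two non-commutative series: the fundamental solution $G_0(z)$ of
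the $p$-adic KZ equation and the $p$-adic Drinfel'd associator $\PhiKZ$. The main
theorem of \cite{F2} recognizes both series as Frobenius invariant paths. Our aim
is a simpler proof of that theorem.

Put $X=\mathbf P^1\setminus\{0,1,\infty\}$. Two paths lead from the tangential
base point $\tb{01}$ to a point $z\in X(\Qp)$ with reduction $z_0$. One is
Deligne's de Rham path $d_z$. The other is the Frobenius invariant rigid path
$c_{z_0}$, read as a de Rham path through the comparison isomorphism. Let $i$ be
the standard embedding of the de Rham fundamental group in $\Qp\AB$. The two halves
of the main theorem, \cite[Theorems 2.3 and 2.5]{F2}, are as follows.

\medskip\noindent
{\bf Theorem \ref{main1}.}
{\it For every $z\in X(\Qp)$, whether or not $z_0$ is one of $0,1,\infty$,
$$i(d_z^{-1}c_{z_0})=G_0(z).$$}

\noindent
{\bf Theorem \ref{main2}.}
{\it At the tangential end point $\tb{10}$,
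$$i(d_{\tb{10}}^{-1}c_{\tb{10}})=\PhiKZ.$$}

The proof in \cite{F2} goes from paths to functions and rests on three earlier
results. The first is the existence of the invariant path \cite{Bes,Vo}. Besser
derives it from weights on the fundamental group and the bijectivity of
$g\mapsto g^{-1}\phi(g)$. The second is Besser's construction of a new ring of
functions out of this path, together with his theorem that on a curve it is
Coleman's ring \cite[\S\S4--5]{Bes}. The third is the extension of that theory to
tangential base points \cite{BF}. Chatzistamatiou \cite{Ch} has since treated
invariant paths by linear algebra. His paper, like the recent \cite{CDL}, works
with the tannakian definition of the integrals, so the link with Coleman's
functions still depends on the second result.

We go from functions to paths. A solution of a unipotent equation on one residue
disc extends to exactly one solution in Coleman functions, and this can be
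restricted to another disc. The rule so obtained is a path, and its matrix is
visibly $G_0$. It is Frobenius invariant because $f(t^p)$ is a Coleman function
whenever $f(t)$ is. This argument, Proposition \ref{key}, replaces the existence
theorem, the second ring of functions and the comparison of the two rings.
What remains is elementary. Uniqueness of the path comes from $p^n\neq1$, and
tangential base points need only the fact that the substitution $u\mapsto u^p$
preserves constant terms. Rationality over $\Qp$ and independence of the branch of
the logarithm are obtained along the way.

We take for granted only the constructions that give the statements a meaning:
Deligne's de Rham torsor, the Frobenius pull-back of isocrystals, and Coleman's
ring with the KZ solutions in it. No lemma of \cite{F2} is used.

Several ingredients are borrowed. That solutions in a differential ring form a
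fibre functor is standard in Picard--Vessiot theory \cite[\S9]{De2}, and
Berkovich \cite[Chapter 9]{Bk} obtains a parallel transport from his integration
theory in this manner. The use of constant terms is due to Deligne and is
developed in \cite{BF}; see also \cite[\S3]{Vo} and \cite{U}. Lemma \ref{equiv} is
a special case of \cite[Proposition 2.4.1]{CLS}. Lemma \ref{unique} is the
uniqueness argument of \cite{Bes,Vo}, in a linear form close to \cite[\S1]{Ch}. We
prove these lemmas in full. Our contribution is the observation that, together
with Proposition \ref{key}, they suffice.

In \S\ref{prelim} we fix the definitions and prove the elementary lemmas.
The main theorem is proved in \S\ref{mainsec}. In \S\ref{appl} we recover the
other results announced in the introduction of \cite{F2}.

\section{Preliminaries}\label{prelim}

Throughout, $t$ is the coordinate on $X$, and $0,1,\infty$ are called the cusps.
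A {\sf path} is a tensor isomorphism between fibre functors. Paths are composed
from right to left.

\subsection{de Rham setting}\label{dR}

\begin{nota}
Put $U=\Qp\AB$, and let $I$ be its augmentation ideal. A {\sf module} is a finite
dimensional left $U$-module $W$ killed by a power of $I$. It gives a connection
$$
E_W=\Bigl(W\otimes\mathcal O_X,\ \nabla=d-A\frac{dt}{t}-B\frac{dt}{t-1}\Bigr),
$$
whose matrix is strictly upper triangular in a suitable basis of $W$.
\end{nota}

We use Deligne's description of the de Rham torsor \cite[\S12, \S15]{De}. The
functor $W\mapsto E_W$ is an equivalence from modules to unipotent connections on
$X_{\Qp}$. The fibre of $E_W$ at $z\in X(\Qp)$ is $W$. Its fibre at $\tb{01}$ or
$\tb{10}$ is the fibre of $W\otimes\mathcal O_{\mathbf P^1}$ at $0$ or $1$, which
is again $W$. In each case the {\sf de Rham path} $d_z$ from $\tb{01}$ to $z$ is
the identity of $W$. We abbreviate $d_{\tb{10}}$ to $\delta$.

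A natural endomorphism $\lambda$ of the functor $W\mapsto W$ is multiplication by
a unique series, namely $\varprojlim\lambda_{U/I^n}(1)$. To see this, apply
naturality to the maps $U/I^n\to W$, $h\mapsto hw$. Thus
\begin{equation}\label{End}
\mathrm{End}(\omega_{\tb{01}})=U,
\end{equation}
and likewise after any extension of scalars. Loops act trivially on the trivial
module, so they lie in $1+I$. The two standard generators of the fundamental group
act as $e^A$ and $e^B$. Hence \eqref{End}, restricted to loops, is the embedding
$i$ of \cite{F2}.

\subsection{rigid setting}\label{rig}

\begin{nota}
The ring $\mathcal O^\dag$ of overconvergent functions on $X_{\Fp}$ consists of
the series
\begin{equation}\label{ML}
\alpha_0+\sum_{n\geq1}\bigl(\alpha_nt^n+\beta_nt^{-n}+\gamma_n(1-t)^{-n}\bigr)
\end{equation}
with coefficients in $\Qp$ of size $O(\rho^n)$ for some $\rho<1$.
A unipotent isocrystal, or {\sf isocrystal} for short, is a finite free
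$\mathcal O^\dag$-module $E$ with a connection whose matrix is strictly upper
triangular in some basis \cite{CLS}. We also write $E_W$ for the isocrystal
$W\otimes\mathcal O^\dag$.

On the residue disc of $x\in\mathbf P^1(\Fp)$ we use the parameter
$u=t,\ 1-t,\ 1/t$ for $x=0,1,\infty$, and otherwise $u=t-\tilde x$ with
$\tilde x\in\mathbf Z_p$ a lift of $x$. Let $\mathcal O_x$ be the ring of power
series converging on $|u|<1$. Let $\mathcal R_x$ be the ring of Laurent series
converging on some annulus $\rho<|u|<1$. Put
$$
R_x=\mathcal R_x[\log u]\quad\text{if $x$ is a cusp},\qquad
R_x=\mathcal O_x\quad\text{otherwise},
$$
where $\log u$ is a variable with derivative $1/u$. The fibre functor at $x$ is
$\omega_x(E)=(E\otimes_{\mathcal O^\dag}R_x)^\nabla$. The {\sf constant term}
$\ct:\mathcal O_x[\log u]\to\Qp$ is the ring homomorphism that sets $u$ and
$\log u$ equal to $0$.
\end{nota}

\begin{lem}\label{local}
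Put $\partial=u\,d/du$. Let $\theta$ be a strictly upper triangular matrix over
$\mathcal O_x$, with $\theta(0)=0$ if $x$ is not a cusp. Then $\partial Y=\theta Y$
has a unitriangular solution $Y$ over $\mathcal O_x[\log u]\cap R_x$ with
$\ct(Y)=1$. The solutions of $\partial v=\theta v$ over $R_x$ are the vectors $Yw$
with $w$ constant. The same holds over $\Cp$.
\end{lem}

\begin{proof}
Termwise integration gives $\partial\mathcal O_x=u\mathcal O_x$. Together with
$\partial(\log u)^{k+1}=(k+1)(\log u)^k$ and integration by parts, this shows that
$\partial$ is surjective on $\mathcal O_x[\log u]$. So we can solve for the
successive superdiagonals of $Y$, each time taking the primitive with constant
term $0$.

If $v$ is a solution, then $\partial(Y^{-1}v)=0$. It remains to see that
$\partial$ kills only constants. Suppose that it kills
$\sum_{k\leq m}f_k(\log u)^k$ with $f_m\neq0$. Then $f_m$ is constant. If
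$m\geq1$, then also $\partial f_{m-1}=-mf_m$, which is impossible for a Laurent
series.
\end{proof}

Call a basis of an isocrystal {\sf logarithmic} at a cusp $s$ if in this basis
$\nabla=d-\theta\,du/u$ with $\theta$ as in the lemma. A triangular basis of $W$
is logarithmic for $E_W$ at all three cusps. A morphism is a horizontal section of
the $\mathrm{Hom}$ connection, so Lemma \ref{local} gives:
\begin{equation}\label{extend}
\text{in logarithmic bases, a morphism has entries in }
\mathcal R_s\cap\mathcal O_s[\log u]=\mathcal O_s .
\end{equation}

\begin{lem}\label{equiv}
The functor $W\mapsto E_W$ is an equivalence from modules to isocrystals.
\end{lem}

\begin{proof}
By \eqref{extend}, the matrix of a morphism $E_W\to E_{W'}$ has no polar part at
any cusp. By \eqref{ML} it is constant, and then it intertwines $A$ and $B$. This
gives full faithfulness.

Integrating \eqref{ML} termwise, we can write any form over $\mathcal O^\dag$ as
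an exact form plus a constant combination of $dt/t$ and $dt/(t-1)$. Given a
strictly upper triangular connection matrix, let $dh$ be the exact part of its
$k$-th superdiagonal, with $h$ supported on that superdiagonal. The change of basis
$1+h$ removes $dh$ and otherwise alters only the later superdiagonals. Doing this
for $k=1,2,\dots$ brings the connection to the form $E_W$.
\end{proof}

\begin{defn}\label{comp}
(1) Let $z\in X(\Qp)$ reduce to $z_0\in\mathbf P^1(\Fp)$. The {\sf comparison
isomorphism} between the rigid and the de Rham torsor is given by Lemma
\ref{equiv} and by evaluation of horizontal sections,
$$
\ev_z:\omega_{z_0}(E_W)\to W,\qquad v\mapsto v(z).
$$
If $z_0$ is a cusp, we first extend scalars to the polynomial ring
$\mathbf Q_{p,\mathrm{st}}=\Qp[l(p)]$, and we evaluate $\log u$ by the rule
$\log(p^m\epsilon)=m\,l(p)+\log\epsilon$ for $\epsilon\in\mathbf Z_p^\times$.
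By Lemma \ref{local} the map $\ev_z$ is defined, and it is bijective because
$Y(z)$ is unitriangular.

(2) For $s=0,1$ write $\vec s$ for $\tb{01},\tb{10}$ respectively. By
\eqref{extend}, the $\mathcal O_s$-span of a logarithmic basis of $E$ is
independent of the basis and functorial in $E$. Its fibre at $u=0$ is the
{\sf tangential fibre} $\omega_{\vec s}(E)$. For $E_W$ this is $W$, as in
\S\ref{dR}. By Lemma \ref{local}, taking constant terms is a path
$$
\ct_s:\omega_s\to\omega_{\vec s}.
$$
The matrix $\theta(0)$ defines a natural endomorphism $N_s$ of $\omega_{\vec s}$.
In terms of \eqref{End} we have $A=N_0$ and $B=\delta^{-1}N_1\delta$.
\end{defn}

Next we recall how Frobenius acts (cf.\ \cite{BF}). Consider its two lifts
$$
\varphi_0(t)=t^p,\qquad \varphi_1(t)=1-(1-t)^p .
$$
Thus $\varphi_s$ is $u\mapsto u^p$ in the parameter at $s$. Either lift $\varphi$
acts by substitution on $\mathcal O^\dag$ and on every $R_x$. Here
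$\varphi^*\log u=p\log u+\log(\varphi^*u/u^p)$, and the last term is given by the
usual series, which converges in $\mathcal R_x$. The Frobenius pull-back $F^*E$ is
either of $\varphi_0^*E$ and $\varphi_1^*E$, the two being identified by the Taylor
isomorphism
$$
\varphi_0^*e\longmapsto\sum_{n\geq0}\frac{(\varphi_0-\varphi_1)^n}{n!}\,
\varphi_1^*\bigl(\nabla_{d/dt}^ne\bigr).
$$
By Taylor's formula in $R_x$, this expression is also valid for
$e\in E\otimes R_x$. For horizontal $e$ it reduces to
$\varphi_0^*e\mapsto\varphi_1^*e$.

\begin{defn}\label{frob}
Each base point $b$ has an isomorphism $\eta_b:\omega_b(E)\to\omega_b(F^*E)$.
For $b=x\in\mathbf P^1(\Fp)$ it is $v\mapsto\varphi^*v$, with either lift. For
$b=\vec s$ it sends a logarithmic basis to its pull-back by $\varphi_s$, which is
again logarithmic. Frobenius acts on natural transformations
$\gamma:\omega_b\to\omega_{b'}$ by
$$
F(\gamma)_E=\eta_{b'}^{-1}\circ\gamma_{F^*E}\circ\eta_b .
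$$
This action is linear, respects composition and takes paths to paths. We call
$\gamma$ {\sf invariant} if $F(\gamma)=\gamma$.
\end{defn}

\begin{lem}\label{tang}
For $s=0,1$ we have $F(\ct_s)=\ct_s$ and $F(N_s)=pN_s$.
\end{lem}

\begin{proof}
Compute with $\varphi_s$. The substitution $u\mapsto u^p$, $\log u\mapsto p\log u$
preserves constant terms, and it turns $\theta(u)\,du/u$ into
$p\,\theta(u^p)\,du/u$.
\end{proof}

In particular $F(A)=pA$ and $F(B)=\Psi^{-1}(pB)\Psi$, where
$\Psi=\delta^{-1}F(\delta)\in1+I$. So $F$ preserves each $I^n$ and acts on
$I^n/I^{n+1}$ as $p^n$. It is therefore bijective on $U$, and hence on the natural
transformations between any two of our fibre functors. Its inverse $\phi$ is the
operator called $\phi_p$ in \cite{F2}.

\begin{lem}\label{unique}
For each base point $b$ of Definition \ref{frob} there is at most one invariant
path from $\tb{01}$ to $b$ over $\Cp$. If there is one, it is defined over $\Qp$.
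\end{lem}

\begin{proof}
Taking constant terms identifies every $\omega_x(E_W)$ with $W$, so there is a
path $e$ from $\tb{01}$ to $b$ over $\Qp$. Write $F(e)=eh$ with $h\in1+I$. Any
path over $\Cp$ has the form $eg$, where $g=1+g_1+g_2+\cdots\in\Cp\AB$ and $g_n$ is
homogeneous of degree $n$. Invariance means $g=hF(g)$. In degree $n\geq1$ this
expresses $(1-p^n)g_n$ in terms of $g_1,\dots,g_{n-1}$, with coefficients in
$\Qp$. Both claims follow by induction.
\end{proof}

\subsection{Coleman setting}\label{coleman}

Fix $a\in\Cp$, and let $\log^a$ be the branch of the logarithm with $\log^ap=a$.
Form the rings $R_x$ over $\Cp$ for all $x\in\mathbf P^1(\overline{\mathbf F}_p)$,
reading $\log u$ as $\log^au$. Coleman's ring $\Col^a$ is a subring of
$\prod_xR_x$ that contains $\Cp$ and $\mathcal O^\dag$ and is stable under $d/dt$.
We write $f|_x$ for the component of $f$ at $x$. We need two properties
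(\cite{Col}; see the summaries in \cite[\S2.1]{F1} and \cite[\S2]{BdJ}).
\begin{enumerate}
\item[(C1)] If $f\in\Col^a$ and $df=0$, then $f\in\Cp$.
\item[(C2)] If $f(t)\in\Col^a$, then $f(t^p)\in\Col^a$.
\end{enumerate}
These express the rules by which the ring is built. It arises from overconvergent
functions by repeated integration, primitives are unique up to one global
constant, and they are chosen so that $\varphi_0^*\int\xi=\int\varphi_0^*\xi$ up
to such a constant.

\begin{defn}[{\cite[\S3.1]{F1}}]
The series $G_0^a,G_1^a\in\Col^a\AB$ are the solutions of the $p$-adic KZ equation
$$
dG=\Bigl(A\frac{dt}{t}+B\frac{dt}{t-1}\Bigr)G
$$
for which $G_0^a\,t^{-A}$ is analytic with value $1$ at $t=0$, and
$G_1^a\,(1-t)^{-B}$ is analytic with value $1$ at $t=1$. The {\sf $p$-adic
Drinfel'd associator} is the constant series given by $G_0^a=G_1^a\,\PhiKZ$.
\end{defn}

By (C1) the degree $0$ part of $G_0^a$ is $1$, so $G_0^a$ is invertible. The series
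$t^A$ and $(1-t)^B$ have constant term $1$ at $0$ and at $1$ respectively. Hence
\begin{equation}\label{ctG}
\ct(G_0^a|_0)=1,\qquad \ct(G_0^a|_1)=\PhiKZ .
\end{equation}

\section{Tannakian interpretations}

\subsection{Berthelot--Ogus side --- main results}\label{mainsec}

\begin{prop}\label{key}
For each $x\in\mathbf P^1(\Fp)$ there is a unique invariant path $c_x$ from
$\tb{01}$ to $x$. It is defined over $\Qp$. For every branch $a$, its value on $E_W$
is
$$
W\to\omega_x(E_W),\qquad w\mapsto G_0^a|_x\,w .
$$
\end{prop}

\begin{proof}
We work over $\Cp$. For an isocrystal $E$ consider its horizontal sections in
Coleman functions, and their restriction to $x$:
$$
S(E)=(E\otimes_{\mathcal O^\dag}\Col^a)^\nabla,\qquad
r_x:S(E)\to\omega_x(E)\otimes\Cp,\quad v\mapsto v|_x .
$$
A section $v$ of $E_W$ is horizontal exactly when $(G_0^a)^{-1}v$ has derivative
zero. So by (C1), $S(E_W)$ consists of the sections $G_0^aw$ with
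$w\in W\otimes\Cp$. In the same way $\omega_x(E_W)\otimes\Cp$ consists of the
sections $G_0^a|_x\,w$. Thus $r_x$ is bijective for $E_W$, and by Lemma \ref{equiv}
for every $E$. Restriction commutes with morphisms and with tensor products.
Therefore
$$
\gamma=r_xr_0^{-1}:\ v|_0\longmapsto v|_x
$$
is a path from $0$ to $x$.

Let $v\in S(E)$. By (C2), $\varphi_0^*v$ lies in $S(F^*E)$. Frobenius fixes $0$ and
$x$, so the restrictions of $\varphi_0^*v$ to these discs are $\eta_0(v|_0)$ and
$\eta_x(v|_x)$. Hence
$$
\gamma_{F^*E}\bigl(\eta_0(v|_0)\bigr)=\eta_x(v|_x)=\eta_x\bigl(\gamma_E(v|_0)\bigr),
$$
which says that $\gamma$ is invariant.

By Lemma \ref{tang} the path $c_x=\gamma\circ\ct_0^{-1}$ is invariant too. By
\eqref{ctG} it sends $w$ to $G_0^a|_x\,w$. By Lemma \ref{unique} it is unique,
hence independent of $a$, and it is defined over $\Qp$.
\end{proof}

\begin{thm}\label{main1}
Let $z\in X(\Qp)$ have reduction $z_0\in\mathbf P^1(\Fp)$. Then
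$$
i(d_z^{-1}c_{z_0})=G_0(z).
$$
That is, if $z_0$ is not a cusp, the left side lies in $\Qp\AB$ and equals
$G_0^a(z)$ for every $a$. If $z_0$ is a cusp, it lies in
$\mathbf Q_{p,\mathrm{st}}\AB$ and its value at $l(p)=a$ is $G_0^a(z)$ for every $a$.
\end{thm}

\begin{proof}
As a de Rham path, $c_{z_0}$ is $\ev_z\circ c_{z_0}$. Setting $l(p)=a$ amounts to
evaluating $\log u$ by $\log^a$. By Proposition \ref{key} the path then acts on $W$
by $w\mapsto G_0^a(z)w$, while $d_z$ acts as the identity. Now apply \eqref{End}.
\end{proof}

\begin{thm}\label{main2}
There is a unique invariant path $c_{\tb{10}}$ from $\tb{01}$ to $\tb{10}$, and
$$
i(d_{\tb{10}}^{-1}c_{\tb{10}})=\PhiKZ\quad\text{in }\Qp\AB .
$$
\end{thm}

\begin{proof}
The path $\ct_1\circ c_1$ is invariant by Lemma \ref{tang}, and it is the only such
path by Lemma \ref{unique}. By Proposition \ref{key} and \eqref{ctG} it acts on $W$
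by $w\mapsto\PhiKZ w$.
\end{proof}

\subsection{Frobenius structures --- applications}\label{appl}

The {\sf $p$-adic Deligne associator} is $\PhiDe=i(\delta^{-1}\phi(\delta))$.
Since $A=N_0$ and $B=\delta^{-1}N_1\delta$, Lemma \ref{tang} shows that $\phi$ acts
on $U$ as the substitution
\begin{equation}\label{phi}
\phi(A)=\frac Ap,\qquad \phi(B)=(\PhiDe)^{-1}\,\frac Bp\,\PhiDe .
\end{equation}
The next result is \cite[Theorem 2.8]{F2}. Its deduction from Theorem \ref{main2}
is Furusho's.

\begin{thm}
$\displaystyle
\PhiKZ(A,B)=\PhiDe\cdot
\PhiKZ\Bigl(\frac Ap,\ (\PhiDe)^{-1}\frac Bp\PhiDe\Bigr).$
\end{thm}

\begin{proof}
The path $c_{\tb{10}}=\delta\,\PhiKZ$ is fixed by $\phi$. So
$\delta\,\PhiKZ=\delta\,\PhiDe\,\phi(\PhiKZ)$, and \eqref{phi} applies.
\end{proof}

Finally let $\mathcal V=\varprojlim E_{U/I^n}=\mathcal O^\dag\AB$ be the KZ
pro-isocrystal. Its fibre at $\tb{01}$ is $U$. We identify the fibre of
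$\varphi_0^*\mathcal V$ with $U$ through $\eta_{\tb{01}}$.

\begin{thm}
There is a unique horizontal isomorphism
$\tilde\phi:\varphi_0^*\mathcal V\to\mathcal V$ whose fibre at $\tb{01}$ is
$\phi$. The series $G_0^\dag=\tilde\phi(1)\in\mathcal O^\dag\AB$ satisfies
$$
G_0^\dag(t)=G_0^a(A,B)(t)\cdot
G_0^a\Bigl(\frac Ap,\ (\PhiDe)^{-1}\frac Bp\PhiDe\Bigr)(t^p)^{-1}
$$
in $\Col^a\AB$.
\end{thm}

The Frobenius structure in \cite{F2} is taken from the space of paths starting at
$\tb{01}$, so by definition its fibre there is $\phi$. It is therefore
$\tilde\phi$, and $G_0^\dag$ is the generating series of the overconvergent
multiple polylogarithms. Thus the theorem contains
\cite[Proposition 2.11 and Theorem 2.14]{F2}.

\begin{proof}
By Definition \ref{frob}, an element $g\in U$ acts on the fibre of
$\varphi_0^*\mathcal V$ by $h\mapsto F(g)h$. We have $\phi(F(g)h)=g\,\phi(h)$ and
$\phi(I^n)=I^n$. So $\phi$ is an isomorphism of modules modulo each $I^n$, and
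Lemma \ref{equiv} gives a unique $\tilde\phi$.

For $h\in U$, the Coleman section $G_0^a(t^p)h$ of $\varphi_0^*\mathcal V$ is
horizontal and has constant term $h$ at $0$. Its image is a horizontal Coleman
section of $\mathcal V$ with constant term $\phi(h)$. By (C1) and \eqref{ctG},
$$
\tilde\phi\bigl(G_0^a(t^p)\,h\bigr)=G_0^a(t)\,\phi(h).
$$
By linearity modulo each $I^n$ this holds for all $h\in\Col^a\AB$, with $\phi$
acting on $A$ and $B$ only. Take $h=G_0^a(t^p)^{-1}$ and use \eqref{phi}.
\end{proof}

\end{document}
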